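# Tight Space Bounds for Estimating Weighted Matchings in Dynamic Streams of Sparse Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-pass algorithm for dynamic streams that estimates the maximum matching weight of a graph of arboricity $\alpha$ within a factor of $(1+\varepsilon)(\alpha+2)$ using $\tilde O(n^{4/7})$ space. The best previous guarantee was $2(1+\varepsilon)(\alpha+2)$ in $\tilde O(n^{2/3})$ space. We also show that the exponent $4/7$ is optimal. Any $\lambda$-approximation needs $\tilde\Omega(n^{4/7}/\lambda^2)$ bits, even for unweighted forests and streams of polynomial length, provided edges may have multiplicities during the stream. The previous lower bound for constant $\lambda$ was $\Omega(\sqrt n)$.

## 1 Introduction

A large matching does not fit into sublinear memory, but an estimate of its value may. This is best understood for graphs of bounded arboricity, which include forests and planar graphs. We first review what is known about estimating matchings, and then the effect of edge deletions.

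**Matching.** Esfandiari et al. [12] gave the first sublinear constant-factor estimator for graphs of bounded arboricity $\alpha$. For insertion-only streams, polylogarithmic space is now known to suffice [9], with ratio $(1+\varepsilon)(\alpha+2)$ [20].

The main theorem of Bury and Schwiegelshohn [6] turns a $\lambda$-approximate estimator for unweighted matching into an $O(\lambda^4)$-approximate estimator for weighted matching. Grigorescu, Monemizadeh and Zhou [13] lowered this to $2(1+\varepsilon)\lambda$; see also [5]. For the related task of maintaining a matching under updates, Bernstein, Dudeja and Langley [3] gave a reduction that loses $1+\varepsilon$ on bipartite graphs and $3/2+\varepsilon$ in general.

**Dynamic Streams.** With deletions, Bury and Schwiegelshohn [6] and Chitnis et al. [8] obtained constant-factor estimators in $\tilde O(n^{4/5})$ space. McGregor [19] recently reduced this to $\tilde O(n^{2/3})$. Konrad et al. [18] achieved $\tilde O(n^{3/5})$ with two passes and $\tilde O(\sqrt n)$ with three. The best one-pass lower bound is $\Omega(\sqrt n/\lambda^{5/2})$, due to Assadi, Khanna and Li [1].

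| | Reference | Graph class | Approx. factor | Space |
|---|---|---|---|---|
| **Unweighted** | [6, 8] | arboricity $\alpha$ | $O(\alpha)$ | $\tilde O(n^{4/5})$ |
| | [19] | arboricity $\alpha$ | $(1+\varepsilon)(\alpha+2)$ | $\tilde O(n^{2/3})$ |
| | here | arboricity $\alpha$ | $(1+\varepsilon)(\alpha+2)$ | $\tilde O(n^{4/7})$ |
| | [1] | arboricity $O(\lambda)$ | $\lambda$ | $\Omega(\sqrt n/\lambda^{5/2})$ |
| | here | forests | $\lambda$ | $\tilde\Omega(n^{4/7}/\lambda^2)$ |
| **Weighted** | [6] | arboricity $\alpha$ | $O(\alpha^4)$ | $\tilde O(n^{4/5})$ |
| | [13] with [19] | arboricity $\alpha$ | $2(1+\varepsilon)(\alpha+2)$ | $\tilde O(n^{2/3})$ |
| | here | arboricity $\alpha$ | $(1+\varepsilon)(\alpha+2)$ | $\tilde O(n^{4/7})$ |

*Table 1: One-pass estimation in dynamic streams, for fixed $\alpha$ and $\varepsilon$.*

### Techniques and Contribution

Our first result (Section 2) improves both steps of [6]: the reduction and the estimator it is applied to.

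**Theorem 1** (informal version). *The maximum matching weight of a graph of arboricity $\alpha$ can be estimated within $(1+\varepsilon)(\alpha+2)$ in one pass over a dynamic stream, using $\tilde O(n^{4/7})$ space.*

For planar graphs the weighted ratio drops from $10+\varepsilon$ to $5+\varepsilon$. Like [3], the reduction combines the weight buckets of Gupta and Peng [14] with the graph unfolding of Kao et al. [17]. We avoid the loss on non-bipartite graphs by comparing the estimate with a linear program whose value does not increase under unfolding.

The unweighted estimator starts from the degree statistic of [5]. As in [19], it handles vertices of different degrees at different sampling rates. The new step is to stop estimating the largest degrees globally, and instead to sample the edges that avoid those vertices. If the matching has size about $k$, this costs $\tilde O(k^{4/3})$ space with a sampling scheme based on [8]. With CountSketch it costs $\tilde O(n/k+n^{4/7})$. The two bounds meet at $k=n^{3/7}$.

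Our second result (Section 3) shows that this meeting point is a real barrier.

**Theorem 2** (informal version). *Every one-pass $\lambda$-approximation of the maximum matching size of a forest in a dynamic stream needs $\tilde\Omega(n^{4/7}/\lambda^2)$ bits.*

The proof hides a matching among stars of many different sizes. An entropy inequality shows that the algorithm can notice only a small fraction of the possible edges. A polynomial interpolation argument then shows that the noticeable matching edges can be mistaken for edges of the stars.

The hard streams have polynomial length and end in a simple forest, but edges have multiplicities along the way. Theorem 2 therefore covers all linear sketches, and all other algorithms that tolerate such streams. It does not cover algorithms that rely on the graph being simple at every moment, and that case remains open. We also make no claim that the ratio $\alpha+2$ is optimal.

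### 1.1 Preliminaries

Graphs have $n$ vertices and weights in $[1,W]$ with $W\le \mathrm{poly}(n)$. We write $\nu(G)$ for the maximum weight of a matching (its size, if $G$ is unweighted), $d_v$ for the degree of $v$, and $e(B)$ for the number of edges inside a vertex set $B$. A $\lambda$-approximation is a value $X$ with $X\le\nu\le\lambda X$. Logarithms are binary, and "whp" means with probability $1-n^{-c}$ for any prescribed constant $c$.

A graph has arboricity at most $\alpha$ if it is a union of $\alpha$ forests. Then $e(B)\le\alpha|B|$ for all $B$, and the edges can be oriented with out-degrees at most $\alpha$.

A dynamic stream inserts and deletes edges, and multiplicities never become negative. Only the final graph must be simple and of arboricity at most $\alpha$. Our algorithm is a linear sketch whose counters are stored modulo polynomially large numbers, so intermediate graphs do not affect it. It uses three known linear sketches.

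* *Sparse recovery* recovers an $s$-sparse vector whp from $\tilde O(s)$ bits.
* *CountSketch* [7] uses $\tilde O(b)$ bits. Whp it estimates every coordinate of $x$ within $\|x'\|_2/\sqrt b$, where $x'$ is $x$ without its $b$ largest entries.
* *Small matchings* [8]: a sketch of $\tilde O(k^2)$ bits determines $\nu(G)$ whp if $G$ is unweighted and $\nu(G)\le k$.

## 2 Weighted Matching

Let $C=\alpha+1$ and define
$$\kappa(G)=\min_{y\ge0}\Big(C\sum_v y_v+\sum_{uv\in E}(w(uv)-y_u-y_v)_+\Big).$$
The following argument is due to McGregor and Vorotnikova; see [5].

**Lemma 1.** *Every weighted simple graph satisfies $\nu\le\kappa\le(\alpha+2)\nu$.*

*Proof.* By duality, $\kappa$ is the maximum of $\sum_e w(e)x_e$ subject to $0\le x\le1$ and $\sum_{e\ni v}x_e\le C$. Matchings are feasible. A feasible $x$ puts mass at most $\frac{|T|}2\min(C,|T|-1)\le (C+1)\frac{|T|-1}2$ inside any nonempty vertex set $T$. So $x/(C+1)$ lies in the matching polytope [11]. ∎

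Call an unweighted estimator *$\varepsilon$-sandwiched* if whp its output lies between $(1-\varepsilon)\nu$ and $(1+\varepsilon)\kappa$. Such an estimator has ratio $(1+O(\varepsilon))(\alpha+2)$. We show that it keeps this ratio on weighted graphs.

### Algorithm and Analysis

Let $G$ have integer weights. Its *unfolding* $G^*$ [17] has copies $v^1,v^2,\dots$ of each vertex. An edge $uv$ of weight $w$ becomes the unweighted edges $u^iv^{w+1-i}$ for $i=1,\dots,w$.

**Lemma 2.** *If $G$ has arboricity at most $\alpha$, so does $G^*$. Moreover, $\nu(G^*)\ge\nu(G)$ and $\kappa(G^*)\le\kappa(G)$.*

*Proof.* Distinct edges at $u^i$ come from distinct edges at $u$. A cycle in $G^*$ therefore projects to a closed walk that never backtracks, so forests unfold to forests. A matching of weight $w$ unfolds to a matching of size $w$.

Given $y$, let $y^*(u^i)$ be the length of $[i-1,i]\cap[0,y_u]$. Then $\sum_i y^*(u^i)\le y_u$. For an edge $uv$ of weight $w$, the term $(1-y^*(u^i)-y^*(v^{w+1-i}))_+$ is at most the length of the part of $[i-1,i]$ outside $[0,y_u]\cup[w-y_v,w]$. These lengths sum to $(w-y_u-y_v)_+$. ∎

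**Algorithm 1** (weighted estimation). Let $b=\lceil1/\varepsilon\rceil\ge2$.

1. For $0\le s<b$ and $i\ge-1$, let $G_{s,i}$ consist of the edges with weight in $[b^{s+ib+1},b^{s+(i+1)b})$.
2. Divide the weights of $G_{s,i}$ by $b^{s+ib}$, round down, and unfold. Run the unweighted estimator on the result, obtaining $X_{s,i}$.
3. Return $\max_s\sum_i b^{s+ib}X_{s,i}$.

**Lemma 3.** *With an $\varepsilon$-sandwiched estimator, the output lies whp between $(1-\varepsilon)^3\nu(G)$ and $(1+\varepsilon)(1+4\varepsilon)(\alpha+2)\nu(G)$. The algorithm runs $O(b+\log W)$ copies of the estimator on graphs with at most $b^bn$ vertices.*

*Proof.* Each update translates into updates of the unfolded graphs, so one pass suffices. The scaled weights lie in $[b,b^b)$, so rounding loses a factor of at most $1-1/b$. Lemmas 1 and 2 give
$$(1-\varepsilon)^2\nu(G_{s,i})\le b^{s+ib}X_{s,i}\le(1+\varepsilon)(\alpha+2)\nu(G_{s,i}).$$
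Each edge is omitted for exactly one shift $s$. Hence $\sum_i\nu(G_{s,i})\ge(1-1/b)\nu(G)$ for some $s$.

For the other direction, fix $s$ and scan optimal matchings of the $G_{s,i}$ in order of decreasing $i$. Keep each edge that is disjoint from those already kept. A kept edge of weight $w$ meets at most two edges of the matching $l$ levels below, each of weight at most $wb^{-l}$. Thus $\sum_i\nu(G_{s,i})\le(1+4/b)\nu(G)$. ∎

### 2.1 Application to Dynamic Streams

It remains to construct a sandwiched estimator, so from now on $G$ is unweighted. In this subsection $\tilde O$ hides factors $\mathrm{poly}(\alpha,1/\varepsilon,\log n)$, and $\lesssim$ hides factors $\mathrm{poly}(\alpha,\log n)$. We assume that $n$ is a power of two and exceeds a suitable polynomial in $\alpha/\varepsilon$. For smaller $n$ we recover the whole graph.

A vertex is *heavy* if $d_v>C$. We use the statistic $\Phi(G)=|E|-\sum_v(d_v-C)_+$ of [5]. The next lemma shows that vertices of large degree may be treated crudely.

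**Lemma 4.** *$G$ has at most $(\alpha+2)\nu(G)$ heavy vertices. If $U$ and $B$ are disjoint sets of vertices of degree at least $\tau>\alpha$, then*
$$\nu(G)\le\Phi(G-U)+C|U|\le\Phi(G-U)+C|U|+e(B)\le\Big(1+\frac C{\tau-\alpha}\Big)\kappa(G).$$

*Proof.* Let $H$ be the set of heavy vertices, and let $s$ be the number of edges avoiding $H$. Then $\Phi=s+C|H|-e(H)\ge s+|H|\ge\nu$. Applied to $G-U$, this gives the first inequality.

For $y\in[0,1]^V$ we have $(d-C)_+\ge y_v(d-C)$, and hence
$$\Phi(G-U)\le C\sum_{v\notin U}y_v+\sum_{uv\in E(G-U)}(1-y_u-y_v).$$
With $U=\emptyset$ this gives $|H|\le\Phi\le\kappa\le(\alpha+2)\nu$. It also shows that if $y=1$ on $U\cup B$, then $\Phi(G-U)+C|U|+e(B)$ is at most the objective value of $y$ in the definition of $\kappa$.

Take an optimal $y\in[0,1]^V$ and orient $G$ with out-degrees at most $\alpha$. Each $v\in U\cup B$ has at least $\tau-\alpha$ incoming edges $uv$, and each of them satisfies $1-y_v\le(1-y_u-y_v)_++y_u$. Summing gives $(\tau-\alpha)\sum_{v\in U\cup B}(1-y_v)\le\kappa$. So raising $y$ to $1$ on $U\cup B$ costs at most $C\kappa/(\tau-\alpha)$. ∎

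**Lemma 5.** *Let $n^{2/7}\le k\le n$. There is a sketch of $\tilde O(n^{4/7})$ bits whose output $X_k$ satisfies $\nu-\varepsilon k\le X_k\le(1+\varepsilon)\kappa+\varepsilon k$ whp, provided $\nu\le k$.*

*Proof.* Let $\Lambda=\mathrm{poly}(\alpha,1/\varepsilon,\log n)$ be a parameter that we fix at the end. There are two regimes.

| Regime | $\tau$ | $t$ | $c(\sigma)$ |
|---|---|---|---|
| small: $k<n^{3/7}$ | $k^{1/3}$ | $\lceil\Lambda k^{2/3}\rceil$ | $k/\sigma$ |
| large: $k\ge n^{3/7}$ | $n^{3/14}$ | $\lceil\Lambda n^{4/7}\rceil$ | $1+n/(k\sigma^2)$ |

In both regimes $\tau\le k$, $t\ge\Lambda\tau^2$ and $t^2\ge\Lambda\min(k\tau,n)$. Put $\sigma_j=2^jC$, and choose $J$ with $\tau\le\sigma_J<2\tau$. Let $Z$ consist of the heavy vertices of $G$ together with a vertex cover of size at most $2k$. By Lemma 4, $|Z|\lesssim k$.

**(1) Groups.** In the large regime let $U=\emptyset$. In the small regime, a CountSketch of size $\tilde O(k+n/k^2)$ estimates all degrees within $k$, and we let $U$ be the set of vertices with estimate at least $2k$. These have degree at least $k$, so $U\subseteq Z$. All other vertices have degree below $3k$. Put $G'=G-U$. Degrees now refer to $G'$.

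Partition $V$ into $k$ *groups* by a $\Theta(\log n)$-wise independent hash function. For any fixed set $A$, whp every group contains $\lesssim1+|A|/k$ vertices of $A$ [21]. We condition on this for the following sets:

* $V$ and $Z$;
* every neighbourhood in $G'$;
* the set $Y$ of all neighbours of vertices in $Z$ of degree below $10\sigma_J$, for which $|Y|\lesssim k\tau$.

In particular, the number $d(v,g)$ of neighbours of $v$ in a group $g$ is $\lesssim1$ whenever $d_v\lesssim k$.

**(2) Two primitives.** In the small regime, a *cell sketch* of size $\tilde O(1)$ recovers all edges of $G'$ between two given groups $g,g'$. There are $\lesssim1$ such edges, since each has an endpoint in $Z$. Also $|U\cap(g\cup g')|\le z$ for a known $z\lesssim1$.

Choose $O(z^2\log n)$ random vertex subsets, each containing the vertices $3$-wise independently with probability $1/(2z)$. For each subset, keep a sparse recovery sketch of the $g$–$g'$ edges inside it. At the end, decode those subsets that avoid $U\cap(g\cup g')$. A given edge of $G'$ lies in a given subset that avoids this set with probability at least $1/(8z^2)$. So all edges are found whp.

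In the large regime we use an *isolation sketch* of a vector $x$, of size $\tilde O(b)$. After the stream it is given sets $F'\subseteq F$ with $|F|\le z$, where $z\lesssim1$ is known in advance. It returns an unbiased estimate of $\sum_{v\in F'}x_v$ with variance $\lesssim\sum_{v\notin F}x_v^2/b$.

To build it, keep $O(\log n)$ independent CountSketch rows of width $bz^2$, and use the first row in which no two elements of $F$ collide. Each row qualifies with probability at least $1/2$, regardless of its signs. Conditioning on this preserves unbiasedness and at most doubles the usual variance bound.

**(3) Degrees in one group.** For a group $g$ and $1\le\sigma\le\sigma_J$, each of the following is possible in $\tilde O(c(\sigma))$ space.

* (a) Find whp estimates with $|\hat d_v-d_v|\le\sigma+d_v/2$ for all $v\in g$. For $\sigma=1$, find the exact degrees.
* (b) Given $F'\subseteq F\subseteq g\cap Z$ such that all vertices of $F'\cup(g\setminus F)$ have degree $\lesssim\sigma$, estimate $\sum_{v\in F'}d_v$ without bias and with variance $\lesssim\sigma^2$.

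In the small regime, keep cell sketches between $g$ and $\tilde O(k/\sigma)$ independent uniform groups $g'$. Let $\hat d_v$ be $k$ times the average of the values $d(v,g')$. With enough samples, $\hat d_v$ is a sum of independent terms in $[0,\sigma/(c'\log n)]$ for a large constant $c'$, and it has mean $d_v$. The Chernoff bound gives (a). The variance is at most $\sigma d_v$, which gives (b). For exact degrees we keep all $k$ cells.

In the large regime, $\sum_{v\in g\setminus Z}d_v^2\lesssim n/k$. So CountSketch gives (a), with error at most $1/3$ when $\sigma=1$. An isolation sketch with $b=\lceil c(\sigma)\rceil$ gives (b).

**(4) Levels.** Associate with every group one independent instance of (a) for each $\sigma_j$, $1\le j\le J$. A vertex *passes test $j$* if $\hat d_v\ge4\sigma_j$. It passes test $0$ if $d_v>C$, which is decided by exact degrees. The tests are defined for all groups, but we store them only for the groups sampled below. Condition on their outcomes, which are all accurate whp.

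Let $B_j$ be the set of vertices that pass some test $i\ge j$, and put $B=B_J$. Passing test $j\ge1$ implies $d_v\ge2\sigma_j$, and failing it implies $d_v<10\sigma_j$. Hence:

* $B_0$ is the set of heavy vertices of $G'$;
* vertices outside $B_j$ have degree below $10\sigma_j$;
* vertices in $B$ have degree at least $\tau$.

The set $g\cap B_j$ can be computed in $\tilde O(c(\sigma_j))$ space. We estimate the terms of
$$\Phi(G')+e(B)=|E(G'-B)|+C|B_0|-\sum_{j<J}\ \sum_{v\in B_j\setminus B_{j+1}}d_v. \tag{1}$$

For each $j<J$, sample $\lceil\Lambda\sigma_j^2\rceil$ groups with replacement. For each sample, apply a fresh instance of (b) with $F=g\cap B_j$ and $F'=F\setminus B_{j+1}$. Each result has second moment $\lesssim\sigma_j^2$. So $k$ times their average estimates the $j$-th sum in (1) without bias and with variance $\lesssim k^2/\Lambda$. The samples for $j=0$ estimate $C|B_0|$ in the same way.

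The space is $\tilde O(\sigma_j^2c(\sigma_j))$. This is $\tilde O(k^{4/3})$ in the small regime and $\tilde O(\tau^2+n/k)$ in the large one. Both are $\tilde O(n^{4/7})$.

**(5) Edges avoiding $B$.** Sample independent uniform groups $g_1,\dots,g_t,g'_1,\dots,g'_t$ and store test $J$ for them. This takes $\tilde O(\min(t,k)\,c(\tau))=\tilde O(n^{4/7})$ space. For an edge set $A$, let $m_A(g,g')$ count the pairs $(u,v)\in g\times g'$ with $uv\in A$. Then
$$\hat e(A)=\frac{k^2}{2t^2}\sum_{i,i'}m_A(g_i,g'_{i'})$$
has mean $|A|$.

Take $A=E(G'-B)$. Each of its edges has an endpoint in $Z$, and both endpoints have degree $\lesssim\tau$. So $|A|\lesssim\min(k\tau,n)$ and $m_A(g,g')\lesssim1$. Endpoints outside $Z$ lie in $Y$ and have degree at most $C$. Therefore $m_A(g):=\sum_{g'}m_A(g,g')\lesssim\tau$. Only terms that share an index are correlated, so
$$\mathrm{Var}\,\hat e(A)\le\frac{k^2}{t^2}\sum_{g,g'}m_A(g,g')^2+\frac{2k}t\sum_gm_A(g)^2\lesssim\frac{k^2|A|}{t^2}+\frac{k^2\tau^2}t\lesssim\frac{k^2}\Lambda .$$
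In the small regime we compute $\hat e(A)$ from $t^2=\tilde O(k^{4/3})$ cell sketches.

In the large regime put $x_u=\sum_{i'}d(u,g'_{i'})$, which is a linear function of the stream. For each $i$, an isolation sketch with $b=1$ estimates $\sum_{u\in g_i\cap B}x_u$. We do the same with the two lists of groups exchanged. We then subtract all these estimates from a counter holding $\sum_{i,i'}m_E(g_i,g'_{i'})$.

A pair $(u,v)$ now has coefficient $1-\mathbf 1_B(u)-\mathbf 1_B(v)$. After scaling by $k^2/(2t^2)$, the result is $\hat e(A)-N$ plus an error of mean zero, where $N=\hat e(E(G[B]))\ge0$ has mean $e(B)$.

For $u\notin B$ we have $\mathbb E x_u^2\lesssim(t/k)d_u+(t/k)^2d_u^2$. Also $\sum_ud_u\lesssim n$ and $\sum_{u\notin B}d_u^2\lesssim n+k\tau^2$. So the variance of the error is
$$\lesssim\frac{k^4}{t^4}\cdot\frac tk\sum_{u\notin B}\mathbb E x_u^2\lesssim\frac{k^2n}{t^2}+\frac{k(n+k\tau^2)}t\lesssim\frac{k^2}\Lambda .$$

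**(6) Putting the estimates together.** Combine the estimates according to (1) and add $C|U|$. Unless a sketch fails, the result is
$$\Phi(G')+C|U|+e(B)-N+\text{error},\qquad \mathbb E[\text{error}^2]\lesssim k^2/\Lambda,$$
where $N=0$ in the small regime. Put $\delta=\varepsilon/(2\alpha(\alpha+2))$, so that $\delta e(B)\le\varepsilon k/2$. Choose $\Lambda$ so that, except with probability $\delta/32$, no sketch fails and the error is at most $\varepsilon k/2$ in absolute value.

By Lemma 4, the result exceeds $(1+\varepsilon)\kappa+\varepsilon k$ with probability at most $\delta/32$. By Markov's inequality, $N\le(1+\delta)e(B)$ with probability at least $\delta/2$. So, again by Lemma 4, the result is at least $\nu-\varepsilon k$ with probability at least $\delta/4$.

Run $R=\Theta(\delta^{-1}\log n)$ independent copies and return the $\lceil\delta R/8\rceil$-th largest result. By the Chernoff bound it satisfies both inequalities whp. ∎

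**Theorem 1.** *For $\alpha\ge1$ and $0<\varepsilon<1$, there is a one-pass algorithm for dynamic streams that whp returns a $(1+\varepsilon)(\alpha+2)$-approximation of $\nu(G)$ for every weighted graph $G$ of arboricity at most $\alpha$. It uses $n^{4/7}\,\mathrm{poly}(\alpha,\log n)\,(2/\varepsilon)^{O(1/\varepsilon)}$ bits. For unweighted graphs the dependence on $1/\varepsilon$ is polynomial.*

*Proof.* We may assume $\varepsilon\le1/8$. Let $G$ first be unweighted, and compute $X_k$ for $k=n,n/2,\dots,1$ in parallel. Use Lemma 5 for $k\ge n^{2/7}$ and the small-matching sketch for smaller $k$. Return $X_k$ for the first $k$ with $X_k\ge k/4$, or $0$ if there is none.

If $k/2<\nu\le k$, then $X_k\ge k/4$. So every $k$ that we examine satisfies $\nu\le k$. At the selected $k$ we have $\varepsilon k\le4\varepsilon X_k$. The estimator is therefore $O(\varepsilon)$-sandwiched. Apply Lemma 1 in the unweighted case and Lemma 3 in the weighted case, and rescale $\varepsilon$ and the output. ∎

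## 3 Lower Bound

**Theorem 2.** *There is a constant $c_0$ such that the following holds for all $\lambda\ge1$. Suppose a one-pass algorithm returns a $\lambda$-approximation of $\nu(G)$ with probability at least $2/3$, on every dynamic stream of length at most $n^5$ whose final graph $G$ is a simple unweighted forest. Then it uses $\Omega(n^{4/7}/(\lambda^2\log^{c_0}n))$ bits.*

By adding isolated vertices, we may assume that $n=D^7$ for a large power of two $D$. Set
$$k=D^3,\qquad r=3\log n,\qquad s=\lfloor D/(8r)\rfloor,\qquad K=\lambda\log^3n,\qquad \Gamma=K^2\log^cn,$$
where $c$ is a large constant. Suppose that the algorithm uses $S$ bits, with $1\le S\le D^4/\Gamma$. In this section $\lesssim$ hides powers of $\log n$ that do not depend on $c$. We identify multigraphs with vectors in $\mathbb Z^{\binom V2}$.

### The Hard Instance

The *skeleton* has $2k$ hubs and $p=rs$ *pieces*. In each piece, every hub is joined to $k$ private leaves. All these vertices are distinct and placed uniformly at random. The set $V'$ of remaining vertices has size $N\ge n/2$.

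A *random edge at $u$* is $uv$ with $v$ uniform in $V'$. A *random edge* also has $u$ uniform in $V'$. Loops count as the zero vector. An *$x$-star* is a uniform centre $u\in V'$ with $\mathrm{Poisson}(x)$ random edges at $u$. The graph $G$ has four parts, drawn with independent randomness.

1. **Noise.** Each skeleton edge is present with probability $1/2$.
2. **Background.** For each $0\le i\le\log D$ and $1\le j\le r$, there are $\mathrm{Poisson}(k)$ stars of *type* $(i,j)$. These are $(j^22^i)$-stars.
3. **Planted stars.** There are $k$ $D$-stars, with centres $u_1,\dots,u_k$.
4. **Signal.** Draw $N_1,\dots,N_k$ from $\mathrm{Poisson}(K)$. In the NO case, add $N_i$ random edges at each $u_i$. In the YES case, add $\sum_iN_i$ random edges.

**Lemma 6.** *With probability $1-o(1)$, $G$ is a simple forest, with $\nu=O(k\log^2n)$ in the NO case and $\nu\ge Kk/2$ in the YES case.*

*Proof.* The noise is a star forest outside $V'$. The rest consists of stars and single edges whose vertex slots are filled independently and uniformly; in the NO case we count the signal edges as part of the planted stars. Let $q$ be the sum, over these objects, of the squared number of slots. Then $\mathbb Eq\lesssim k(D+K)^2$, so $q=o(N)$ with probability $1-o(1)$.

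A loop, parallel edge or cycle requires a cyclic sequence of $l\ge1$ objects joined by $l$ coincidences between slots. The expected number of such sequences is at most $\sum_l(q/N)^l=o(1)$.

In the NO case, the hubs and star centres form a vertex cover. In the YES case there are $(1+o(1))Kk$ signal edges, and each meets another with probability $O(Kk/N)=o(1)$. ∎

A $\lambda$-approximation therefore distinguishes the two cases.

Let $X_1,\dots,X_p$ be independent and uniform in $\{1,\dots,n^2\}^{\binom V2}$. The stream inserts $X_1,\dots,X_p$ in turn and then deletes $\sum_iX_i-G$. Fix the coins of the algorithm by averaging, and let $\Pi$ list its memory states after each $X_i$. Masking an instance by edges that are later deleted is used in [10]. Conditioning on a transcript to obtain a convolution is an idea from [15].

Given $\Pi$, the $X_i$ are independent and uniform on subsets of their range. Let $S_i$ be the number of bits of entropy that $X_i$ loses under this conditioning. Then $\mathbb ES_i\le S$, because the subset for $X_i$ is determined by two consecutive memory states.

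The output is a function of $\Pi$ and $G-\sum_iX_i$. So it suffices to prove the following.

> With probability $1-o(1)$ over $\Pi$ and the skeleton, the conditional laws of $G-\sum_iX_i$ in the two cases have total variation distance $o(1)$.

### Live and Soft Edges

Given $\Pi$ and the skeleton, let $P_i$ be the law of the noise in piece $i$ minus $X_i$. Divide the pieces into $r$ blocks of $s$ pieces. Let $Q_b$ be the convolution of the $P_i$ in block $b$, and put $Q=Q_1*\dots*Q_r$.

For a distribution $P$ and a vector $a$, write $\delta_a$ for the point mass at $a$ and define
$$\|a\|_P=\big\|\sqrt{\delta_a*P}-\sqrt P\big\|_2 .$$
This satisfies the triangle inequality and $\|-a\|_P=\|a\|_P$. It does not increase when $P$ is convolved with another distribution. Also $\|\delta_a*P-P\|_1\le2\|a\|_P$.

For independent symmetric random vectors $Y_i$ we have
$$\mathbb E\Big\|\sum_iY_i\Big\|_P^2\le\sum_i\mathbb E\|Y_i\|_P^2. \tag{2}$$
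Indeed, let $T_i$ be the expected operator of translation by $Y_i$. Then $\mathbb E\|Y_i\|_P^2=2\langle\sqrt P,(I-T_i)\sqrt P\rangle$. The $T_i$ are commuting self-adjoint contractions, so $(I-T_1)(I-T_2)\succeq0$. This says $I-T_1T_2\preceq(I-T_1)+(I-T_2)$, and (2) follows by induction.

The first lemma shows that a single piece already hides almost every edge.

**Lemma 7.** *For a random edge $e$, we have $\mathbb E\|e\|_{P_i}^2\le6(S+1)/k^2$. The expectation is over $\Pi$, the skeleton and $e$.*

*Proof.* Fix $\Pi$. For an edge set $F$, let $\xi_F$ be a uniformly random subset of $F$. Put $h(F)=\mathrm H(\xi_F-X_i)-\mathrm H(X_i)$, where $\mathrm H$ is entropy, and $h(A\mid F)=h(A\cup F)-h(F)$.

Independent random vectors satisfy $\mathrm H(X+Y+Z)+\mathrm H(Z)\le\mathrm H(X+Z)+\mathrm H(Y+Z)$ [16]. So $h$ is monotone and submodular. Each coordinate of $\xi_F-X_i$ takes at most $n^2+1$ values, so $h\le S':=S_i+1$.

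Let $\Delta_a$ be the expected increase of $h$ when a star with $k$ leaves is added to $a$ such stars, all disjoint and placed uniformly at random. By submodularity $\Delta_a$ is non-increasing, and hence $\Delta_k\le S'/k$. So there is an $a$ with $k\le a<2k$ and $\Delta_a-\Delta_{a+1}\le S'/k^2$.

Let $F$ consist of $a$ random stars. Let $A_u$ and $A_v$ be two further ones, with centres $u$ and $v$, and put $e=uv$. Submodularity and monotonicity give
$$h(e\mid F)\le h(e\mid F\cup A_u)+h(e\mid F\cup A_v)+\big[h(A_u\mid F)+h(A_v\mid F)-h(A_u\cup A_v\mid F)\big].$$
The bracket has expectation $\Delta_a-\Delta_{a+1}$. Given $F\cup A_u$, the edge $e$ is distributed as a $(k+1)$-st edge of $A_u$. So the first term has expectation at most $\Delta_a/k\le S'/k^2$, and so does the second. Thus $\mathbb Eh(e\mid F)\le3S'/k^2$. By submodularity the same bound holds when $F$ has $2k$ stars.

Piece $i$ together with a non-loop $e$ has exactly this distribution. For that $F$, the quantity $h(e\mid F)$ is the mutual information between a fair bit and a sample from $P_i$ or $\delta_e*P_i$, chosen according to the bit. This is at least $\frac12\|e\|_{P_i}^2$ [2]. Now average over $\Pi$. ∎

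The second lemma shows that many pieces hide an edge much better. It is a discrete analogue of Stam's inequality for Fisher information [22].

**Lemma 8.** *Let $P_1,\dots,P_s$ be distributions with $s\ge4r$, and suppose that $\theta=\frac1s\sum_i\|a\|_{P_i}^2\le\frac1{32}$. Then $\|a\|^2_{P_1*\dots*P_s}=O(r\theta/s+2^{-r})$.*

*Proof.* At least half of the $P_i$ satisfy $\|a\|_{P_i}^2\le2\theta$. Form $m=\lfloor s/(2r)\rfloor$ disjoint sequences of $r$ of these, and discard the remaining distributions.

On the support of $P_i$, define $\varphi_i^\pm(z)=(1-P_i(z\pm a)/P_i(z))_+$. Since $(1-x)_+\le2|1-\sqrt x|$, both functions have $L^2(P_i)$ norm at most $\sqrt{8\theta}\le1/2$. Moreover,
$$\delta_a*P_i=(1-\varphi_i^-)P_i+\delta_a*(\varphi_i^+P_i).$$

Apply this identity successively along one sequence, say $P_1,\dots,P_r$. It expresses $\delta_a*P_1*\dots*P_r$ as a sum of two non-negative measures. The first has mass at most $2^{-r}$. The second is the image under $(z_i)\mapsto\sum_i z_i$ of the measure with density
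$$f=\sum_{j=1}^r\varphi_1^+(z_1)\cdots\varphi_{j-1}^+(z_{j-1})\,\big(1-\varphi_j^-(z_j)\big)$$
relative to the product measure. We have $\|f-1\|_2\le3\sqrt{8\theta}$ and $1-2^{-r}\le\mathbb Ef\le1$.

Let $P$ be the convolution of all $m$ sequences. Each sequence gives such a decomposition of $\delta_a*P$, and we average them. The $m$ densities are independent, so their average $\bar f$ satisfies $\mathbb E(\bar f-1)^2\le72\theta/m+4^{-r}$.

Let $P'$ be the image of the measure with density $\bar f$. Hellinger distance does not increase under taking images, so $\|\sqrt{P'}-\sqrt P\|_2^2\le\mathbb E(\bar f-1)^2$. Finally, $\delta_a*P-P'$ is non-negative with mass at most $2^{-r}$, so $\|\sqrt{\delta_a*P}-\sqrt{P'}\|_2^2\le2^{-r}$. ∎

Call an edge $e$ in $V'$ *live* if in some block the average of $\|e\|_{P_i}^2$ exceeds $1/32$. Otherwise call it *soft*. For a random edge $e$ at $u$, put
$$\rho_u=\Pr[e\text{ live}],\qquad \ell_u=\mathbb E\Big[\mathbf 1_{e\text{ soft}}\sum_b\|e\|_{Q_b}^2\Big].$$
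Let $\rho$ and $\ell$ be the averages over $u\in V'$. Lemmas 7 and 8 give $\mathbb E\rho\lesssim S/k^2$ and $\mathbb E\ell\lesssim S/(k^2D)$. By Markov's inequality, with probability $1-o(1)$,
$$\rho\lesssim\frac1{\Gamma D^2},\qquad \ell\lesssim\frac1{\Gamma D^3}. \tag{3}$$
Fix $\Pi$ and a skeleton for which (3) holds.

### From NO to YES

We pass from NO to YES in three steps. Two of them use the following standard fact. Poisson processes with intensities $\mu$ and $\mu'\ll\mu$ have Hellinger affinity $\exp(-\frac12\int(\sqrt{\mu'}-\sqrt\mu)^2)$. Hence their total variation distance is at most
$$\Big(\int(\mu'-\mu)^2/\mu\Big)^{1/2}. \tag{4}$$

**(1) Remove the live NO signal.** Given the centres, this changes the intensity of each live edge at $u_i$ from $(D+K)/N$ to $D/N$. The soft edges are independent of the live ones. By (4) and (3), the distance is at most
$$\mathbb E\Big(\sum_iK^2\rho_{u_i}/D\Big)^{1/2}\le(K^2k\rho/D)^{1/2}\lesssim K/\sqrt\Gamma .$$

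**(2) Replace the soft NO signal by the soft YES signal.** Use the same counts $N_i$ in both cases. Let $e_{il}$ be the $l$-th NO edge at $u_i$, and let $e'_{il}$ be the corresponding YES edge. Put
$$Y_{il}=e_{il}\mathbf 1_{e_{il}\text{ soft}}-e'_{il}\mathbf 1_{e'_{il}\text{ soft}}.$$
For fixed counts and fixed $l$, the $Y_{il}$ are independent and symmetric, with $\mathbb E\|Y_{il}\|_Q^2\le4\ell$.

Condition on everything except the noise and the $X_i$. The replacement then translates $Q$ by $\sum_{i,l}Y_{il}$. Apply (2) to the sum over $i$, and the triangle inequality to the sum over $l$. The distance is at most
$$\mathbb E\Big\|\sum_{i,l}Y_{il}\Big\|_Q\le\sum_{l\ge1}\sqrt{4k\ell\Pr[N_1\ge l]}=O(K\sqrt{k\ell})\lesssim K/\sqrt\Gamma .$$

**(3) Add the live YES signal.** This is a Poisson process, independent of everything else, with intensity $\omega=2Kk/N^2$ on each live edge. We hide each of its edges in background stars of a suitable size. Put
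$$\beta_u=1/D+r^2\rho_u+12r\sqrt{\ell_u},\qquad\beta(uv)=\min(\beta_u,\beta_v).$$

For $z\ge3/D$, Markov's inequality and (3) show that the fraction of vertices with $\beta_u>z$ is $\lesssim\rho/z+\ell/z^2\lesssim1/(\Gamma D^2z)$. The endpoints of a random edge are independent. Therefore
$$\mathbb E\big[\mathbf 1_{e\text{ live}}\,\beta(e)\big]\lesssim\frac\rho D+\int_{3/D}^\infty\frac{dz}{(\Gamma D^2z)^2}\lesssim\frac1{\Gamma k}. \tag{5}$$

By (5), the expected number of live signal edges with $\beta(e)>1/(24K)$ is $\lesssim K^2/\Gamma$. We drop these edges at that cost in total variation distance. Let $\eta$ be the intensity measure of the remaining live signal.

For each edge $e$ in the support of $\eta$, fix an endpoint $u$ with $\beta_u=\beta(e)$. Also fix a power of two $x=2^i$ with $1/(2\beta_u)<x\le1/\beta_u$. Then $12K\le x\le D$. Let $A_e$ be the law of a Poisson process with intensity $x/N$ on each soft edge at $u$. For every block $b$,
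$$\|(A_e-\delta_0)*Q_b\|_1\le2x\sqrt{\ell_u}\le\frac1{6r}. \tag{6}$$

Let $\mu$ be the intensity measure of the background, viewed as a Poisson process of typed stars. Let $O_{e,j}$ be the set of stars of type $(i,j)$ with centre $u$ whose live edges consist of a single copy of $e$. These sets are pairwise disjoint. Since $j^2x\rho_u\le1$,
$$\mu(O_{e,j})=\frac kN\cdot\frac{j^2x}N\exp(-j^2x\rho_u)\ge\frac{kj^2x}{3N^2}.$$
Conditioned on lying in $O_{e,j}$, the edge vector of a star has law $\delta_e*A_e^{*j^2}$.

We now interpolate at the nodes $1,4,\dots,r^2$, a device familiar from the study of polynomials with a high-order zero at $1$ (see [4]). The Lagrange coefficients
$$L_j=\prod_{l\le r,\ l\ne j}\frac{l^2}{l^2-j^2}=\frac{2(-1)^{j+1}(r!)^2}{(r-j)!\,(r+j)!}$$
satisfy $|L_j|\le2$. They also satisfy $\sum_jL_jq(j^2)=q(0)$ for every polynomial $q$ of degree below $r$. In particular $\sum_jL_j=1$. Define the signed measure
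$$\eta'=\omega\sum_e\sum_{j=1}^rL_j\,\mu(\,\cdot\mid O_{e,j}).$$
It has the same total mass as $\eta$. Its density relative to $\mu$ on $O_{e,j}$ is at most $12K/(j^2x)\le1$ in absolute value, so $\mu+\eta'\ge0$. By (5),
$$\int\frac{\eta'^2}\mu\le\sum_{e,j}2\omega\cdot\frac{24K\beta(e)}{j^2}\lesssim\frac{K^2}\Gamma .$$
By (4), changing the background intensity from $\mu$ to $\mu+\eta'$ costs $\lesssim K/\sqrt\Gamma$.

It remains to compare the intensities $\mu+\eta'$ and $\mu+\eta$. View all measures as measures on edge vectors. Write $\mathrm{Exp}(\mu)=\exp(-\|\mu\|_1)\sum_l\mu^{*l}/l!$ for the law of the sum of a Poisson process with intensity $\mu$. Since $\eta$ and $\eta'$ have equal mass,
$$\mathrm{Exp}(\mu+\eta)-\mathrm{Exp}(\mu+\eta')=\int_0^1(\eta-\eta')*\mathrm{Exp}\big(\mu+z\eta+(1-z)\eta'\big)\,dz .$$
Every $\mathrm{Exp}(\cdot)$ here is a probability measure. So after convolving with $Q$ and with the law of the remaining independent parts, the $\ell_1$ distance is at most
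$$\|(\eta-\eta')*Q\|_1\le\omega\sum_e\Big\|\Big(\delta_0-\sum_jL_jA_e^{*j^2}\Big)*Q\Big\|_1. \tag{7}$$

For every integer $m\ge0$ we have the polynomial identity
$$z^m=\sum_{l<r}\binom ml(z-1)^l+(z-1)^r\sum_{l=0}^{m-r}\binom{m-1-l}{r-1}z^l ,$$
and the coefficients in the last sum add up to $\binom mr$. Put $m=j^2$, multiply by $L_j$ and sum over $j$. By the interpolation property, the first sums add up to $1$. Hence
$$1-\sum_jL_jz^{j^2}=(z-1)^rR(z),$$
where the absolute values of the coefficients of $R$ sum to at most $2r\binom{r^2}r\le2r(3r)^r$.

Substitute $A_e$ for $z$, and pair the $r$ factors $A_e-\delta_0$ with the $r$ factors $Q_b$ of $Q$. By (6), each norm in the sum in (7) is at most $2r(3r)^r(6r)^{-r}=2r/n^3$. So (7) is at most $2rKk/n^3=o(1)$.

### Putting Everything Together

*Proof of Theorem 2.* The three steps transform the NO law into the YES law. Their total cost is $o(1)$ plus a term $\lesssim K/\sqrt\Gamma=\log^{-c/2}n$, which is $o(1)$ for large enough $c$. By Lemma 6, however, the algorithm distinguishes the two laws with probability $2/3-o(1)$. This is a contradiction, so $S>D^4/\Gamma=n^{4/7}/(\lambda^2\log^{c+6}n)$. ∎

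**Corollary 1.** *Fix $\alpha\ge1$ and $\lambda>\alpha+2$. The one-pass space complexity of $\lambda$-approximating the maximum matching size, or weight, of graphs of arboricity at most $\alpha$ in dynamic streams is $\tilde\Theta(n^{4/7})$. The same holds for planar graphs and every fixed $\lambda>5$.*
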